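\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\vfi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newenvironment{demo}{\medskip\noindent\textbf{Proof :}\ }{\hfill\rule{2mm}{2mm}\bigskip\par}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}

\begin{document}

\begin{center}
\LARGE\bf Asymptotic abelianness of gauge invariant observables in quantum spin systems
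\end{center}

\begin{center}
\bf Claude. Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
The dynamics of the XY chain is norm asymptotically abelian on the gauge invariant
observables, although not on all observables. We show that this restriction does not help
for the other standard models with half-integer spin. Norm asymptotic abelianness fails on
the gauge invariant observables for every dynamics which commutes with spin rotations and
lattice inversion, in every dimension. It fails for every finite range interaction with
translation, gauge and inversion symmetry whose magnons disperse in at least three
directions. For the spin $\frac12$ XXZ chain, it holds only at the free fermion point.

\section*{Introduction}

A one-parameter automorphism group $\tau$ is called \emph{asymptotically abelian} on an
invariant C$^*$-algebra $C$ if
$$\lim_{t\to\infty}\|\,[\tau_t(a),b]\,\|=0\qquad\text{for all }a,b\in C .$$
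We always use the term in this norm sense. The property, usually with an integrable rate, is
a hypothesis in the classical results on return to equilibrium \cite{Rob}, in the derivation
of the KMS-condition from stability \cite{HKT} and in the construction of non-equilibrium
steady states \cite{Rue}. Whether it holds for the Heisenberg model is Problem 2C in
Simon's list \cite{Sim}.

\medskip

The answer depends on the choice of $C$. For the free Fermi gas, the property holds on the
even observables and fails on the field algebra. The XY chain behaves in the same way
\cite{Ara}. So a failure on the whole spin algebra can be a harmless effect of operators
which carry charge. For a model which conserves the third component of the spin, one should
ask about the algebra of gauge invariant observables.

\medskip

The closest earlier work is due to Narnhofer. In \cite{Nar1} she argues, in the tracial
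representation, that a continuous lattice dynamics cannot be asymptotically abelian on the
whole spin algebra, and she points out that this makes no statement about subalgebras.
She discusses interacting fermions in \cite{Nar2}, and in \cite{Nar3} she extends the positive
result for the XY chain to other gauge invariant subalgebras. We do not rely on these
papers. We know of no earlier result which decides the gauge invariant question for the
Heisenberg, XY or XXZ model in dimension greater than one.

\bigskip

We prove the following results for half-integer spins on $\Z^d$. Here $C$ is the algebra of
gauge invariant observables.
\begin{itemize}
\item No dynamics which commutes with the spin rotations and with the inversion
$x\mapsto -x$ is asymptotically abelian on $C$ (theorem \ref{thm.rot}). There is no
condition on the dimension or on the range of the interaction, and we get a lower bound
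which is valid at all times. This covers the Heisenberg ferromagnet and antiferromagnet.
\item Consider a finite range interaction which is invariant under translations, gauge
transformations and the inversion. If the Hessian of its magnon dispersion has rank at least
three at some point, then its dynamics is not asymptotically abelian on $C$ (theorem
\ref{thm.gauge}). This covers the XY and XXZ models for all $d\geq3$.
\item The spin $\frac12$ XXZ chain is asymptotically abelian on $C$ if and only if its
anisotropy $\Delta$ is zero (theorem \ref{thm.chain}).
\end{itemize}
The negative statements pass to every larger algebra, such as the even subalgebra. We do not
treat integer spins or weak forms of asymptotic abelianness. Among the spin $\frac12$ XXZ
models, the case $d=2$, $\Delta\neq\pm1$ remains undecided on $C$.

\medskip

The first two results come from a trace twisted by the inversion. Schecter and Iadecola
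\cite{SI} used the trace of inversion times parity to count zero modes of finite spin
chains. The same symmetries occur in Lieb--Schultz--Mattis theorems \cite{OTT}, and
rational functions as invariants of product type actions are familiar from the work of
Handelman and Rossmann \cite{HR}. We attach to every invariant projection a rational function
of a complex fugacity $z$. Under the assumption of asymptotic abelianness, scattering estimates
for finitely many magnons determine its Taylor series at $z=0$. This forces a pole at $z=-1$,
where no pole can occur.

\bigskip

Section 1 contains an exact formula for a commutator of charged observables. We use it in
section 2 to handle rotation invariant dynamics. The rational index is constructed in
section 3 and applied in section 4. Section 5 deals with the XXZ chain, and section 6 draws
the consequences for the XXZ family and for M{\o}ller morphisms.

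\bigskip

The following conventions are in force throughout.

\medskip

We fix $d\geq1$ and $s\in\{\frac12,\frac32,\ldots\}$, so $n=2s+1$ is even. Put
$A=\bigotimes_{x\in\Z^d}M_n$, and let $A_X$ be the subalgebra belonging to $X\subseteq\Z^d$.
An element is called local if it belongs to $A_F$ for some finite $F$. The spin at $x$ is
$S_x=(S_x^1,S_x^2,S_x^3)$. The operator $N_x=S^3_x+s$ has an orthonormal eigenbasis
$e_0,\ldots,e_{n-1}$ with $N_xe_j=je_j$, and we think of it as a particle number. For finite $F$,
put $S_F=\sum_{x\in F}S_x$ and $N_F=\sum_{x\in F}N_x$.

\medskip

The group $SU(2)$ acts on $A$ by rotating all spins simultaneously. The gauge automorphisms are
$\gamma_z=\bigotimes_x\Ad z^{N_x}$ for $|z|=1$. Their fixed point algebra is $C$, and we put
$C_F=C\cap A_F$. The automorphism of $A$ induced by $x\mapsto-x$ is denoted by $\iota$.

A box is a set $\Lambda=\{-L,\ldots,L\}^d$. It consists of the origin and
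$\mu_\Lambda=(|\Lambda|-1)/2$ pairs $\{x,-x\}$. On $A_\Lambda$ we have $\iota=\Ad U_\Lambda$,
where $U_\Lambda$ is the product of the flips of these pairs. Recall that the flip $\Sigma$ of
$\C^n\ot\C^n$ satisfies
\begin{equation}\label{eq.flip}
\Tr\bigl(\Sigma\,(a\ot b)\bigr)=\Tr(ab)\qquad(a,b\in M_n).
\end{equation}

For finite $F$, define $\mathcal E_F(a)=\int uau^*\,du$, where we integrate over the unitary
group of $C_F$. Let $P_l$ be the spectral projection of $N_F$ for the eigenvalue $l$. These
projections span the commutant of $C_F$ in $A_F$. So we have for every $a\in A$ that
\begin{equation}\label{eq.av}
\mathcal E_F(a)=\sum_lP_l\ot X_l\ \text{ with }X_l\in A_{F^c},\qquad
\|a-\mathcal E_F(a)\|\leq\max_u\|[a,u]\| .
\end{equation}

\section{Unitaries which are odd under a reflection}

In this section we compute one commutator exactly. Only symmetry is involved, so no locality
of the dynamics is needed.

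Put $w_x=(-1)^{N_x}$ and $\theta=\iota\circ\gamma_{-1}$.

\begin{proposition}\label{prop.odd}
Consider a unitary $u\in A$ such that $\theta(u)=-u$. Then $\|[u,w_0]\|=2$.
\end{proposition}
\begin{demo}
Put $\theta'=\Ad w_0\circ\theta$ and take a box $\Lambda$. On $A_\Lambda$ we have
$\theta'=\Ad W$, where
$$W=U_\Lambda\prod_{x\in\Lambda\setminus\{0\}}w_x$$
is a selfadjoint unitary. By (\ref{eq.flip}), $\Tr W=n^{1+\mu_\Lambda}>0$. So the space $K$ of
vectors fixed by $W$ has more than half the total dimension.

Let $y\in A_\Lambda$ be unitary. Then $K\cap y^*K$ contains a unit vector $\xi$, and
$\theta'(y)\xi=WyW\xi=y\xi$. Hence $\|y+\theta'(y)\|=2$. The local unitaries are dense in the
unitary group of $A$, so this equality holds for all unitaries in $A$. It remains to observe
that $\theta'(u)=-w_0uw_0$.
\end{demo}

\begin{corollary}\label{cor.odd}
Consider an automorphism $\alpha$ of $A$ which commutes with $\theta$. Then
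$$\|[\alpha(e^{i\pi S_0^1}),e^{i\pi S_0^3}]\|=2\qquad\text{and}\qquad
\|[\alpha(S_0^1),S_0^3]\|\geq 2/\pi^2 .$$
\end{corollary}
\begin{demo}
We have $\theta(S_0^1)=-S_0^1$. Because $s$ is a half-integer, $e^{2\pi iS_0^1}=-1$. So
$u=\alpha(e^{i\pi S^1_0})$ satisfies $\theta(u)=-u$. This gives the equality, since $w_0$ is a
scalar multiple of $e^{i\pi S_0^3}$. For the inequality, apply twice the estimate
$\|[e^{i\pi X},a]\|\leq\pi\|[X,a]\|$, valid for selfadjoint $X$.
\end{demo}

\begin{remark}\rm
For $s=\frac12$, we find that the Pauli matrices satisfy
$\|[\tau_t(\sigma^1_0),\sigma^3_0]\|=2$ at every time $t$. This applies to the XY, XYZ and
transverse field Ising models in every dimension. It applies in particular to the XY chain,
so by itself it says nothing about $C$.
\end{remark}

\section{Rotation invariant dynamics}

We now show that rotation invariance carries the obstruction of the previous section over to
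the gauge invariant observables.

For a finite non-empty set $F$ and a unit vector $\nu\in\R^3$, let $D_\nu\subseteq A_F$ be the
algebra of functions of $\nu\cdot S_F$. Put $\mathbf i=(1,0,0)$, $\mathbf k=(0,0,1)$ and
$\mathbf m=(\mathbf i+\mathbf k)/\sqrt2$.

\begin{lemma}\label{lem.affine}
Consider $a\in D_{\mathbf i}$ and $b\in D_{\mathbf k}$ such that $a+b\in D_{\mathbf m}$. Then
$b$ is a linear combination of $1$ and $S^3_F$.
\end{lemma}
\begin{demo}
Put $M=2s|F|$. For a unit vector $v\in\R^3$, let $\omega_v$ be the product state on $A_F$ in which
every $v\cdot S_x$ has the value $s$. In this state, $\nu\cdot S_F$ is binomially distributed.
More precisely, $\omega_v(f(\nu\cdot S_F))=p_f(\nu\cdot v)$, where
$$p_f(r)=\sum_{j=0}^Mf\Bigl(j-\frac M2\Bigr)\binom Mj
\Bigl(\frac{1+r}2\Bigr)^{j}\Bigl(\frac{1-r}2\Bigr)^{M-j}.$$
The map $f\mapsto p_f$ is injective on the functions on the spectrum of $\nu\cdot S_F$, and it
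maps the affine functions onto the affine polynomials.

Write $a=f(S_F^1)$, $b=g(S_F^3)$ and $a+b=h(\mathbf m\cdot S_F)$. Then
$$p_f(v_1)+p_g(v_3)=p_h\bigl((v_1+v_3)/\sqrt2\,\bigr)\qquad(v_1^2+v_3^2<1).$$
Taking the mixed derivative, we get $p_h''=0$. So $p_g$ is affine, and therefore $g$ is affine.
\end{demo}

\begin{theorem}\label{thm.rot}
Consider a finite set $F\ni0$ with $|F|\geq\pi^2s$. There exists $c>0$ with the following
property. For every automorphism $\alpha$ of $A$ which commutes with $\iota$ and with the
rotations, there is a unitary $u\in C_F$ such that
$$\|[\alpha(S_0^3),u]\|\geq c .$$
In particular, no one-parameter group of such automorphisms is asymptotically abelian on $C$.
\end{theorem}
\begin{demo}
Choose a linear idempotent $\Pi$ on $D_{\mathbf k}$ whose kernel is spanned by $1$ and $S^3_F$.
By lemma \ref{lem.affine}, there is a linear map $L:A_F\to D_{\mathbf k}$ such that
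$$L(a+b-b')=\Pi(b)\qquad(a\in D_{\mathbf i},\ b\in D_{\mathbf k},\ b'\in D_{\mathbf m}).$$
Since $A_F$ is finite dimensional, $L\ot\id$ is bounded on $A=A_F\ot A_{F^c}$. Call its norm
$\kappa$. It does not depend on $\alpha$.

\medskip

Put $T_\nu=\alpha(\nu\cdot S_0)$, and let $\eta$ be the maximum of $\|[T_{\mathbf k},u]\|$ over
the unitaries $u\in C_F$. By (\ref{eq.av}), $T_{\mathbf k}$ lies within $\eta$ of an element of
$D_{\mathbf k}\ot A_{F^c}$. By applying a rotation, we find for every $\nu$ an element
$T_\nu'\in D_\nu\ot A_{F^c}$ with $\|T_\nu-T'_\nu\|\leq\eta$. Because
$T_{\mathbf i}+T_{\mathbf k}=\sqrt2\,T_{\mathbf m}$, we get
$$\|(\Pi\ot\id)(T'_{\mathbf k})\|
=\|(L\ot\id)(T'_{\mathbf i}+T'_{\mathbf k}-\sqrt2\,T'_{\mathbf m})\|\leq4\kappa\eta .$$
Put $\eta'=(1+4\kappa)\eta$. It follows that there are $X,Y\in A_{F^c}$ such that
$$\|T_{\mathbf k}-1\ot X-S_F^3\ot Y\|\leq\eta' .$$
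The numbers $\pm s|F|$ are eigenvalues of $S^3_F$, and $\|T_{\mathbf k}\|=s$. Hence
$\|X\pm s|F|\,Y\|\leq s+\eta'$, which gives $s\|Y\|\leq(s+\eta')/|F|$. Since
$\|[S^3_F,S^1_0]\|=s$, we arrive at
$$\|[T_{\mathbf k},S_0^1]\|\leq\frac{s+\eta'}{|F|}+2s\eta'\leq\frac1{\pi^2}+n\eta' .$$
The rotation by $\pi$ around $\mathbf m$ interchanges $\mathbf i$ and $\mathbf k$. So the left
hand side equals $\|[T_{\mathbf i},S^3_0]\|$, which is at least $2/\pi^2$ by corollary
\ref{cor.odd}. Therefore $\eta\geq c$, where $c=(\pi^2n(1+4\kappa))^{-1}$.

The last statement follows because $S_0^3\in C$ and $C_F$ is finite dimensional.
\end{demo}

\section{An index for invariant projections}

Without rotation invariance we need a finer invariant. In this section we construct it and
show that its Taylor coefficients only depend on states with finitely many particles.

\medskip

We represent $A$ on the Hilbert space $\cH$ which has as orthonormal basis the vectors
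$\bigotimes_xe_{j(x)}$ with $\sum_xj(x)<\infty$. This sum is the number of particles, and
$\Omega=\bigotimes_xe_0$ is the vacuum. Let $\cH_{\leq k}$ be the subspace with at most $k$
particles. For $a\in A$, we write $\|a\|_{(k)}$ for the norm of the restriction of $a$ to
$\cH_{\leq k}$.

\medskip

Put $\chi(z)=1+z+\cdots+z^{n-1}$. For a box $\Lambda$ and $a\in A_\Lambda$, define
$$\vfi_z(a)=\frac{\Tr(U_\Lambda\,z^{N_\Lambda}\,a)}{\chi(z^2)^{\mu_\Lambda}} .$$
By (\ref{eq.flip}), an extra pair $\{x,-x\}$ multiplies the numerator by $\chi(z^2)$. So
$\vfi_z(a)$ does not depend on $\Lambda$. It is a rational function of $z$. Because
$\chi(0)=1$ and $\chi(1)=n$, it has no pole at $0$ and no pole at $-1$.

One can view $\vfi_z$ as a KMS-functional for the gauge group at complex fugacity $z$, twisted
by $\iota$. It is in general unbounded, so we cannot extend it to $A$ by continuity. We extend
it to projections instead. An element of $A$ will be called \emph{invariant} if it is fixed by
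$\iota$ and by all $\gamma_z$.

\begin{lemma}\label{lem.local}
Consider local invariant projections $p,p'$ such that $\|p-p'\|_{(k)}<1$. Then
$\vfi_z(p)-\vfi_z(p')=O(z^{k+1})$ as $z\to0$.
\end{lemma}
\begin{demo}
Take a box with $p,p'\in A_\Lambda$, and let $j\leq k$. Both projections preserve the joint
eigenspace of $U_\Lambda$ and $N_\Lambda$ for the eigenvalues $\pm1$ and $j$. Tensoring with the
vacuum outside $\Lambda$ embeds this space in $\cH_{\leq k}$. So the two restrictions are at
distance less than $1$, and they have the same rank. Hence the coefficient of $z^j$ in
$\Tr(U_\Lambda z^{N_\Lambda}(p-p'))$ vanishes.
\end{demo}

Every invariant projection is a norm limit of local invariant projections: approximate it by a
local selfadjoint element, average over the compact group generated by $\iota$ and the
$\gamma_z$, and take a spectral projection.

\begin{definition}
Consider an invariant projection $p\in A$. Choose a local invariant projection $\tilde p$ with
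$\|p-\tilde p\|<\frac14$. We define $\Ind p$ as the rational function $z\mapsto\vfi_z(\tilde p)$.
\end{definition}

By lemma \ref{lem.local}, two choices of $\tilde p$ give the same Taylor series at $0$, and hence
the same rational function.

Let $E_j\in A_{\{0\}}$ be the projection onto $\C e_j$, and put $B=A_{\Z^d\setminus\{0\}}$.

\begin{proposition}\label{prop.ind}
Consider invariant projections $p,p'\in A$ and $r_0,\ldots,r_{n-1}\in B$.
\begin{enumerate}
\item The function $\Ind p$ has no pole at $0$ or at $-1$.
\item If $\|p-p'\|_{(k)}\leq\frac12$, then $\Ind p-\Ind p'=O(z^{k+1})$ as $z\to0$.
\item If $\|p-p'\|\leq\frac12$, then $\Ind p=\Ind p'$. So the index is constant along norm
continuous paths of invariant projections.
\item We have $\Ind E_0=1$ and $\Ind\bigl(\sum_jE_jr_j\bigr)=\sum_jz^j\Ind(E_0r_j)$.
\end{enumerate}
\end{proposition}
\begin{demo}
The first statement is clear. The second follows from lemma \ref{lem.local}, and the third
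follows from the second. For the last one, approximate each $r_j$ by a local invariant
projection in $B$. Since $U_\Lambda$ acts trivially at the origin, we have $\vfi_z(E_0)=1$ and
$\vfi_z(E_jb)=z^j\vfi_z(E_0b)$ for every local $b\in B$.
\end{demo}

\section{Gauge invariant dynamics in three or more dimensions}

In this section we fix a translation invariant interaction $\Phi$ of finite range such that
$$\gamma_z(\Phi(X))=\Phi(X)\qquad\text{and}\qquad\iota(\Phi(X))=\Phi(-X)$$
for all $z$ and all finite $X$. Put $H_\Lambda=\sum_{X\subseteq\Lambda}\Phi(X)$. The norm limits
$\tau_t(a)=\lim_\Lambda e^{itH_\Lambda}ae^{-itH_\Lambda}$ define a strongly continuous
automorphism group of $A$. Its generator $\delta$ is given on local elements by
$\delta(a)=i\sum_X[\Phi(X),a]$ (see section 6.2 of \cite{BR}).

The group $\tau$ commutes with $\iota$ and with the $\gamma_z$. Each $e^{itH_\Lambda}$ preserves
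the number of particles, so $\|\tau_t(a)\|_{(k)}=\|a\|_{(k)}$.

\subsection{Adding a particle}

Let $b_x\in A_{\{x\}}$ be the matrix unit which sends $e_0$ to $e_1$. Choose a box $D$ with
$\delta(b_0)\in A_D$. The vector $\delta(b_0)\Omega$ has one particle, so there is a function $h$
supported in $D$ such that
$$-i\delta(b_x)\Omega=\sum_yh(y-x)\,b_y\Omega .$$
The vacuum is an eigenvector of the selfadjoint operators $H_\Lambda$, which implies that
$h(-y)=\overline{h(y)}$.

\begin{definition}
The magnon dispersion of $\Phi$ is the real function
$\vep(\xi)=\sum_yh(y)e^{-i\xi\cdot y}$ on $\R^d$. We call $\Phi$ dispersive if the Hessian of
$\vep$ has rank at least three at some point.
\end{definition}

Put $c_x=-i\delta(b_x)-\sum_yh(y-x)b_y$. For $f\in\ell^1(\Z^d)$, define the elements
$b(f)=\sum_xf(x)b_x$ and $c(f)=\sum_xf(x)c_x$ of $A$.

\begin{lemma}\label{lem.bounds}
We have for every $f\in\ell^1(\Z^d)$ and every $k$ that
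$$\|b(f)\|_{(k)}\leq\sqrt{k+1}\,\|f\|_2,\qquad
\|c(f)\|_{(k)}\leq(k+1)\,|D|\,\|c_0\|\,\|f\|_\infty .$$
\end{lemma}
\begin{demo}
Both operators raise the number of particles by one. Take unit vectors $\psi\in\cH_{\leq k}$ and
$\psi'\in\cH_{\leq k+1}$. We have $\sum_x\|b_x^*\psi'\|^2\leq k+1$, so the first estimate follows
from $|\langle b(f)\psi,\psi'\rangle|\leq\sum_x|f(x)|\,\|b_x^*\psi'\|$.

Let $q_x$ be the projection onto the states with at least one particle in $x+D$. The element
$c_x\in A_{x+D}$ annihilates $\Omega$ and creates a particle, so $c_x=q_xc_xq_x$. Hence
$$|\langle c(f)\psi,\psi'\rangle|\leq\|c_0\|\,\|f\|_\infty\sum_x\|q_x\psi\|\,\|q_x\psi'\| .$$
Both $\sum_x\|q_x\psi\|^2$ and $\sum_x\|q_x\psi'\|^2$ are at most $(k+1)|D|$, and the second
estimate follows.
\end{demo}

We need the following form of the theorem of Littman \cite{Lit}.

\begin{result}\label{res.lit}
Consider a smooth real function $\vep$ on $\R^d$ and $\phi\in C_c^\infty(\R^d)$. Suppose that the
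Hessian of $\vep$ has rank at least $r$ on the support of $\phi$. Then
$$\sup_{x\in\R^d}\Bigl|\int e^{i(x\cdot\xi-t\vep(\xi))}\phi(\xi)\,d\xi\Bigr|=O(t^{-r/2})
\qquad(t\to\infty).$$
\end{result}

The next lemma is proved by the method of Cook \cite{Cook}. It says that a magnon which has
already dispersed hardly disturbs $k$ other particles, whatever their state. No information
about the motion of these $k$ particles is required.

\begin{lemma}\label{lem.cook}
Suppose that $\Phi$ is dispersive. For every $k$ and every $\eta>0$, there is a finitely supported
$f$ with $\|f\|_2=1$ such that
$$\limsup_{t\to\infty}\|[\tau_t(E_0),b(f)]\|_{(k)}\leq\eta .$$
\end{lemma}
\begin{demo}
The Hessian of $\vep$ has rank at least three on a small open ball. Choose $g$ on $\Z^d$ with
$\|g\|_2=1$, whose Fourier transform $\hat g$ is smooth and supported in this ball (modulo
$2\pi\Z^d$). Define $g_t$ by $\hat g_t=e^{-it\vep}\hat g$. Then $t\mapsto g_t$ is a smooth path in
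$\ell^1(\Z^d)$ with derivative $-i\,h*g_t$. We have $\|g_t\|_2=1$, and result \ref{res.lit} gives
$\|g_t\|_\infty=O(t^{-3/2})$.

Because $\delta$ is closed, $\delta(b(g_t))=i\,b(h*g_t)+i\,c(g_t)$. So we have for every $T\geq0$
that
$$\frac d{dt}\,\tau_t\bigl(b(g_{T+t})\bigr)=i\,\tau_t\bigl(c(g_{T+t})\bigr).$$
By lemma \ref{lem.bounds}, this implies for every $t\geq0$ that
$$\|\tau_t(b(g_{T+t}))-b(g_T)\|_{(k)}\leq(k+1)\,|D|\,\|c_0\|\int_T^\infty\|g_r\|_\infty\,dr .$$
Fix $T$ such that the right hand side is at most $\eta/4$. By lemma \ref{lem.bounds}, there is a
finitely supported $f$ with $\|f\|_2=1$ and $\|b(f)-b(g_T)\|_{(k)}\leq\eta/4$. The projection
$\tau_t(E_0)$ preserves $\cH_{\leq k}$. Therefore
$$\|[\tau_t(E_0),b(f)]\|_{(k)}\leq\eta+\|[E_0,b(g_{T+t})]\|=\eta+|g_{T+t}(0)| ,$$
and the last term tends to zero.
\end{demo}

\subsection{The pole at fugacity $-1$}

Define $Q_j(t)\in B$ by
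$$E_j\,\tau_t(E_0)\,E_j=E_j\,Q_j(t)\qquad(0\leq j\leq n-1).$$
These are invariant positive contractions which depend continuously on $t$.

The function $f$ in lemma \ref{lem.cook} is widely spread. Asymptotic abelianness on $C$ allows
us to move the added particle to the origin.

\begin{lemma}\label{lem.move}
Suppose that $\Phi$ is dispersive and that $\|[\tau_t(E_0),a]\|\to0$ as $t\to\infty$ for every
local $a\in C$. Then we have for every $k$ and every $j\leq n-2$ that
$$\lim_{t\to\infty}\|Q_{j+1}(t)-Q_j(t)\|_{(k)}=0 .$$
\end{lemma}
\begin{demo}
Take $\eta>0$, and let $f$ be given by lemma \ref{lem.cook} for $2k+n$ particles. Choose a finite
set $F$ which contains the origin, the support of $f$ and at least $k+n$ further sites. Write
$$Y(t)=\mathcal E_F(\tau_t(E_0))=\sum_lP_l\ot X_l(t)$$
as in (\ref{eq.av}). Because $C_F$ is finite dimensional, the assumption implies that
$\|Y(t)-\tau_t(E_0)\|\to0$. Hence
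$$\limsup_{t\to\infty}\|[Y(t),b(f)]\|_{(2k+n)}\leq\eta .$$

Let $l\leq k+n$. Choose a basis vector $\zeta$ on $F$ with $l$ particles, none of them in the
support of $f$. Then $b(f)\zeta$ is a unit vector with $l+1$ particles. For every vector $\psi$ on
$F^c$ with at most $k$ particles, we have
$$[Y(t),b(f)]\,(\zeta\ot\psi)=b(f)\zeta\ot\bigl(X_{l+1}(t)-X_l(t)\bigr)\psi .$$
It follows that
\begin{equation}\label{eq.X}
\limsup_{t\to\infty}\|X_{l+1}(t)-X_l(t)\|_{(k)}\leq\eta\qquad(l\leq k+n).
\end{equation}

Let $P_m'$ be the spectral projections of $N_{F\setminus\{0\}}$. Then
$E_jY(t)E_j=E_j\sum_mP_m'\ot X_{m+j}(t)$. So, up to an error which tends to zero in norm,
$Q_{j+1}(t)-Q_j(t)$ equals
$$\sum_mP'_m\ot\bigl(X_{m+j+1}(t)-X_{m+j}(t)\bigr).$$
The $P'_m$ are mutually orthogonal and preserve $\cH_{\leq k}$, and only those with $m\leq k$ act
non-trivially there. So (\ref{eq.X}) gives
$\limsup_t\|Q_{j+1}(t)-Q_j(t)\|_{(k)}\leq\eta$. Since $\eta$ was arbitrary, the lemma follows.
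\end{demo}

The convergence in this lemma need not be uniform in $k$. This does no harm, because the index
does not depend on time.

\begin{theorem}\label{thm.gauge}
Consider a dispersive interaction of finite range which is invariant under translations, gauge
transformations and the inversion. Then there is a local $a\in C$ such that
$$\limsup_{t\to\infty}\|[\tau_t(E_0),a]\|>0 .$$
In particular, $\tau$ is not asymptotically abelian on $C$.
\end{theorem}
\begin{demo}
Suppose that no such $a$ exists. Then $\tau_t(E_0)$ commutes asymptotically with every $E_j$, so
$$\Bigl\|\tau_t(E_0)-\sum_jE_jQ_j(t)\Bigr\|\to0 .$$
Because $\tau_t(E_0)$ is a projection, we get $\|Q_j(t)^2-Q_j(t)\|\to0$. So there is a $t_0$ such
that $\frac12$ is not in the spectrum of any $Q_j(t)$ with $t\geq t_0$. For these $t$, let $r_j(t)$
be the spectral projection of $Q_j(t)$ for the interval $(\frac12,1]$. It is an invariant
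projection in $B$, it is norm continuous in $t$, and $\|r_j(t)-Q_j(t)\|\to0$.

\medskip

By proposition \ref{prop.ind}.3, the rational functions
$$\rho_j=\Ind\bigl(E_0\,r_j(t)\bigr)$$
do not depend on $t\geq t_0$. Take any $k$ and $j\leq n-2$. By lemma \ref{lem.move}, we have
$\|E_0r_{j+1}(t)-E_0r_j(t)\|_{(k)}\leq\frac12$ for large $t$. So proposition \ref{prop.ind}.2 gives
$\rho_{j+1}-\rho_j=O(z^{k+1})$. This holds for every $k$, hence
$\rho_0=\rho_1=\cdots=\rho_{n-1}$.

\medskip

For large $t$, the projection $\sum_jE_jr_j(t)$ lies within $\frac12$ of $\tau_t(E_0)$. The latter is
joined to $E_0$ by a continuous path of invariant projections. Statements 3 and 4 of proposition
\ref{prop.ind} now give
$$1=\Ind E_0=\Ind\tau_t(E_0)=\sum_jz^j\rho_j(z)=\chi(z)\,\rho_0(z).$$
But $\chi(-1)=0$ because $n$ is even, and $\rho_0$ has no pole at $-1$. This is a contradiction.
\end{demo}

\begin{remark}\rm
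The XY chain shows that the dispersion hypothesis cannot simply be omitted. It is also
essential that spins at different sites commute. For spinless lattice fermions, a pair
$\{x,-x\}$ contributes the factor $1-z^2$ instead of $1+z^2$. A pole at $-1$ is then allowed, in
agreement with the behaviour of the free Fermi gas.
\end{remark}

\section{The XXZ chain}

The XXZ model with anisotropy $\Delta\in\R$ has the nearest neighbour interaction
$$\Phi(\{x,y\})=-\bigl(S^1_xS^1_y+S^2_xS^2_y+\Delta\,S^3_xS^3_y\bigr).$$
In this section we take $d=1$ and $s=\frac12$. Here two particles are enough to decide the
question.

\medskip

Constants and a uniform field in the third direction do not change the dynamics on $C$. So we
may use the interaction $-\frac12(b_xb_{x+1}^*+b_{x+1}b_x^*)-\Delta N_xN_{x+1}$. On the two
particle space $\ell^2(\{(x,y)\in\Z^2\mid x<y\})$, the dynamics of $C$ is then implemented by a
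bounded Hamiltonian $H$. Write $z=e^{ik}$, $w=e^{il}$ and
$$\sigma(k,l)=-\frac{1+zw-2\Delta w}{1+zw-2\Delta z} .$$
Wherever the denominator is non-zero, we have $|\sigma|=1$, and the Bethe function \cite{Bet}
\begin{equation}\label{eq.bethe}
\psi_{k,l}(x,y)=e^{i(kx+ly)}+\sigma(k,l)\,e^{i(lx+ky)}
\end{equation}
solves $H\psi=-(\cos k+\cos l)\psi$ on $\{x<y\}$. Indeed, it solves the free equation on $\Z^2$ and
it satisfies the contact condition $\psi(x,x)+\psi(x+1,x+1)=2\Delta\,\psi(x,x+1)$.

\medskip

Choose open intervals $I\subset(0,\pi)$, $J\subset(-\pi,0)$ and $c>0$ such that $\sin\geq c$ on $I$,
$\sin\leq-c$ on $J$, and the denominator of $\sigma$ has no zero on $I\times J$. Each momentum
variable carries Lebesgue measure divided by $2\pi$. For $\Psi\in C_c^\infty(I\times J)$, define
elements of $\ell^2(\Z^2)$ by
\begin{align*}
u_t(\Psi)(x,y)&=\iint\Psi(k,l)\,e^{-it\cos l}\,e^{i(kx+ly)}\,dk\,dl ,\\
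v_t(\Psi)(x,y)&=\iint\Psi(k,l)\,e^{it\cos k}\,e^{i(lx+ky)}\,dk\,dl .
\end{align*}
Let $R$ denote restriction to $\{x<y\}$.

Consider unit vectors $f,g\in\ell^2(\Z)$ with $\hat f\in C_c^\infty(I)$ and
$\hat g\in C_c^\infty(J)$. The elements $a_f=b(f)b(f)^*$ and $a_g=b(g)b(g)^*$ belong to $C$. On
$L^2(I\times J)$, let $\Pi_f$ be the projection onto $\hat f$ in the variable $k$, and let $\Pi_g$ be
the projection onto $\hat g$ in the variable $l$.

\begin{lemma}\label{lem.two}
Consider $\Psi\in C_c^\infty(I\times J)$. As $t\to\infty$, we have $\|Ru_t(\Psi)\|\to\|\Psi\|$ and,
with errors in norm,
\begin{enumerate}
\item $e^{-itH}Ru_t(\Psi)=Rv_t(\sigma\Psi)+o(1)$,
\item $a_f\,Ru_t(\Psi)=Ru_t(\Pi_f\Psi)+o(1)$ and $a_g\,Rv_t(\Psi)=Rv_t(\Pi_g\Psi)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{demo}
Let $\phi_t$ be $u_t(\Psi)$ or $v_t(\Psi)$, so $\|\phi_t\|=\|\Psi\|$. The sum $\sum_y|\phi_t(x,y)|^2$
does not depend on $t$. For $y\leq ct/2$, the phase is not stationary in the momentum conjugate
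to $y$, and integration by parts gives $\phi_t(x,y)=O((1+|x|)^{-2}(t+|y|)^{-2})$. So the norm of
$\phi_t$ outside
$$\Gamma_t=\{(x,y)\mid |x|\leq\sqrt t,\ y\geq ct/2\}$$
tends to zero. For large $t$, the set $\Gamma_t$ lies in $\{x<y\}$. Hence $\|R\phi_t\|\to\|\Psi\|$ and
$R\phi_t^\sharp\to0$, where we write $\phi^\sharp(x,y)=\phi(y,x)$.
\begin{enumerate}
\item By (\ref{eq.bethe}), the function
$$r\longmapsto R\iint\Psi(k,l)\,e^{ir\cos k+i(r-t)\cos l}\,\psi_{k,l}\,dk\,dl$$
is an $\ell^2$-solution of the Schr\"odinger equation for $H$. It equals
$R(u_t(\Psi)+u_t(\sigma\Psi)^\sharp)$ at $r=0$ and $R(v_t(\Psi)^\sharp+v_t(\sigma\Psi))$ at $r=t$.
The two reflected terms tend to zero.

\item Let $\pi_f$ be the projection of $\ell^2(\Z)$ onto $\C f$. Extend a two particle vector $\psi$
to a symmetric function $\tilde\psi$ on $\Z^2$ which vanishes on the diagonal. Then
$a_f\psi=R(\pi_f\ot1+1\ot\pi_f)\tilde\psi$.

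Take $\psi=R\phi_t$ with $\phi_t=u_t(\Psi)$. The concentration on $\Gamma_t$ gives
$\tilde\psi=\phi_t+\phi_t^\sharp+o(1)$ and $(1\ot\pi_f)\phi_t\to0$. Moreover,
$(\pi_f\ot1)\phi_t=u_t(\Pi_f\Psi)$. So
$$a_f\psi=R\bigl(u_t(\Pi_f\Psi)+u_t(\Pi_f\Psi)^\sharp\bigr)+o(1)=Ru_t(\Pi_f\Psi)+o(1).$$
The formula for $a_g$ follows in the same way from $(\pi_g\ot1)v_t(\Psi)=v_t(\Pi_g\Psi)$.
\end{enumerate}
\end{demo}

\begin{theorem}\label{thm.chain}
The dynamics of the spin $\frac12$ XXZ chain is asymptotically abelian on $C$ if and only if
$\Delta=0$.
\end{theorem}
\begin{demo}
The case $\Delta=0$ is classical \cite{Ara}. The Jordan--Wigner transformation identifies $C$ with
the gauge invariant CAR algebra over $\ell^2(\Z)$. It turns $\tau$ into a quasi-free dynamics with
absolutely continuous one particle spectrum. So the anticommutators of the fields tend to zero,
and even elements commute asymptotically.

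\medskip

Conversely, suppose that $\tau$ is asymptotically abelian on $C$. Put
$G=\overline\sigma\,\Pi_g\,\sigma$. The operators $G$ and $\Pi_f$ preserve $C_c^\infty(I\times J)$.
Lemma \ref{lem.two} gives $\tau_t(a_g)Ru_t(\Psi)=Ru_t(G\Psi)+o(1)$, and therefore
$$\|[G,\Pi_f]\Psi\|=\lim_{t\to\infty}\|[\tau_t(a_g),a_f]\,Ru_t(\Psi)\|=0 .$$
This holds for all $f$, so $G$ commutes with $B(L^2(I))\ot1$. Now $G$ is decomposable in the
variable $k$, with the continuous kernel
$$\overline{\sigma(k,l)}\,\sigma(k,l')\,\hat g(l)\,\overline{\hat g(l')} .$$
So this kernel does not depend on $k$. Since $g$ is arbitrary, $\sigma(k,l')/\sigma(k,l)$ does not
depend on $k$ either. Hence we have on $I\times J$ that
$$0=\partial_k\partial_l\log\sigma
=\frac{zw}{(1+zw-2\Delta z)^2}-\frac{zw}{(1+zw-2\Delta w)^2} .$$
This says that $\Delta\,(z-w)\,(1+zw-\Delta(z+w))$ vanishes on an open subset of the torus. So
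$\Delta=0$.
\end{demo}

\section{Consequences}

We first collect what the three theorems say about the XXZ model on $\Z^d$.

\begin{corollary}
The XXZ dynamics with half-integer spin is not asymptotically abelian on $C$ in each of the
following cases:
\begin{enumerate}
\item $d\geq3$, for every $\Delta$,
\item $\Delta=\pm1$, for every $d$,
\item $d=1$, $s=\frac12$ and $\Delta\neq0$.
\end{enumerate}
\end{corollary}
\begin{demo}
The magnon dispersion is $\vep(\xi)=2s\sum_{j=1}^d(\Delta-\cos\xi_j)$. Its Hessian at $0$ has rank
$d$, so theorem \ref{thm.gauge} gives the first case.

Theorem \ref{thm.rot} applies for $\Delta=1$, with either sign of the interaction. Conjugation by
$w_x$ at all sites of the odd sublattice preserves $C$, and it turns the model with $\Delta=-1$
into the Heisenberg antiferromagnet. This gives the second case.

The third case is theorem \ref{thm.chain}.
\end{demo}

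In \cite{Rob} and \cite{Rue}, asymptotic abelianness serves to construct M{\o}ller morphisms. An
elementary argument shows that it is also necessary for their existence. For selfadjoint
$V\in A$, let $\tau^V$ be the group with generator $\delta+i[V,\,\cdot\,]$.

\begin{corollary}
Consider a strongly continuous dynamics $\tau$ as in theorem \ref{thm.rot} or theorem
\ref{thm.gauge}, or the spin $\frac12$ XXZ chain with $\Delta\neq0$. Then there are local elements
$a$ and $V=V^*$ of $C$ such that $\tau^V_{-t}\tau_t(a)$ does not converge in norm as $t\to\infty$.
\end{corollary}
\begin{demo}
The local selfadjoint elements span a dense subspace of $C$. So we can choose $a$ and $V$ such
that $\|[V,\tau_t(a)]\|$ does not tend to zero.

Put $\alpha_t=\tau^V_{-t}\tau_t$ and $m(t)=\alpha_t(a)$. Then
$\|\alpha_t-\alpha_r\|\leq2\|V\|\,|t-r|$ and
$$m'(t)=-i\,\alpha_t\bigl([\tau_{-t}(V),a]\bigr).$$
So $m'$ is uniformly continuous, and the quotients $(m(t+r)-m(t))/r$ converge to $m'(t)$
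uniformly in $t$ as $r\to0$. If $m(t)$ had a limit, each of these quotients would tend to zero as
$t\to\infty$, and so would $m'(t)$. This is impossible, because $\|m'(t)\|=\|[V,\tau_t(a)]\|$.
\end{demo}

\begin{thebibliography}{99}

\bibitem{Ara} H. Araki, On the XY-model on two-sided infinite chain.
\emph{Publ. Res. Inst. Math. Sci.} {\bf 20} (1984), 277--296.

\bibitem{Bet} H. Bethe, Zur Theorie der Metalle I. \emph{Z. Phys.} {\bf 71} (1931), 205--226.

\bibitem{BR} O. Bratteli \& D.W. Robinson, \emph{Operator Algebras and Quantum Statistical
Mechanics 2}. Second edition, Springer (1997).

\bibitem{Cook} J.M. Cook, Convergence to the M{\o}ller wave-matrix.
\emph{J. Math. and Phys.} {\bf 36} (1957), 82--87.

\bibitem{HKT} R. Haag, D. Kastler \& E.B. Trych-Pohlmeyer, Stability and equilibrium states.
\emph{Comm. Math. Phys.} {\bf 38} (1974), 173--193.

\bibitem{HR} D. Handelman \& W. Rossmann, Product type actions of finite and compact groups.
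\emph{Indiana Univ. Math. J.} {\bf 33} (1984), 479--509.

\bibitem{Lit} W. Littman, Fourier transforms of surface-carried measures and differentiability
of surface averages. \emph{Bull. Amer. Math. Soc.} {\bf 69} (1963), 766--770.

\bibitem{Nar1} H. Narnhofer, Asymptotics for automorphisms of quantum systems on the lattice.
arXiv:2405.19696.

\bibitem{Nar2} H. Narnhofer, Interacting Fermi systems in the tracial state. arXiv:2406.04977.

\bibitem{Nar3} H. Narnhofer, D-grading and quasifree evolution. arXiv:2505.16437.

\bibitem{OTT} Y. Ogata, Y. Tachikawa \& H. Tasaki, General Lieb--Schultz--Mattis type theorems
for quantum spin chains. \emph{Comm. Math. Phys.} {\bf 385} (2021), 79--99.

\bibitem{Rob} D.W. Robinson, Return to equilibrium.
\emph{Comm. Math. Phys.} {\bf 31} (1973), 171--189.

\bibitem{Rue} D. Ruelle, Natural nonequilibrium states in quantum statistical mechanics.
\emph{J. Stat. Phys.} {\bf 98} (2000), 57--75.

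\bibitem{SI} M. Schecter \& T. Iadecola, Many-body spectral reflection symmetry and protected
infinite-temperature degeneracy. \emph{Phys. Rev. B} {\bf 98} (2018), 035139.

\bibitem{Sim} B. Simon, Fifteen problems in mathematical physics. In: \emph{Perspectives in
Mathematics}, Birkh\"auser (1984), 423--454.

\end{thebibliography}

\end{document}
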